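\documentclass{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\avg}{avg}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\eps{\varepsilon}
\def\cM{\mathcal M}\def\cS{\mathcal S}\def\cA{\mathcal A}\def\cD{\mathcal D}
\def\sM{\mathscr M}\def\sR{\mathscr R}
\def\xx{\mathbf x}\def\yy{\mathbf y}\def\zz{\mathbf z}\def\tt{\mathbf t}
\def\dd{\mathbf d}\def\bs{\mathbf s}\def\ba{\mathbf a}\def\jj{\mathbf j}
\def\bl{\bm\lambda}\def\bg{\bm\gamma}\def\one{\bm 1}\def\zero{\bm 0}
\def\sP{\mathsf P}\def\sD{\mathsf D}

\begin{document}

\title[Sharp maximal characterizations of product Hardy spaces]
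{Sharp maximal characterizations of Hardy spaces on product metric spaces
associated with operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42B30; Secondary 42B25, 42B15, 58J35}
\keywords{Product spaces, Hardy spaces, maximal operators, heat kernel,
spectral multipliers}

\begin{abstract}
We find the optimal form of the maximal characterization, due to Georgiadis,
Kyriazis and Petrushev, of the two-parameter Hardy spaces $H^p$ associated with
operators on doubling spaces of dimensions $d_1,d_2$. On every such product the
tangential maximal operator with exponents $\gamma_i$ characterizes $H^p$ if and
only if $\gamma_i>d_i/p$, and for $p\le2$ the grand maximal operator of order $N$
does so if and only if $N>(d_1+d_2)/p$. For all $0<p<\infty$ the Schwartz function
generating the radial maximal operator can be replaced by one with mixed Sobolev
smoothness $s_i>d_i|1/p-1/2|+1/2$, and this range cannot be enlarged. The estimate
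of the $H^p$ norm by the radial maximal function requires neither smoothness nor a
rate of decay.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to determine exactly when the standard maximal operators describe the
Hardy spaces $H^p$ on a product $X_1\times X_2$ of doubling metric measure spaces.
Each factor carries a non-negative self-adjoint operator whose heat kernel has
Gaussian bounds, H\"older continuity and the Markov property.

The description of $H^p(\R^n)$ by radial, nontangential, tangential and grand
maximal operators goes back to C.~Fefferman and Stein \cite{FS}. For one operator on
a doubling space it was obtained in \cite{DKKP,SY}. Georgiadis, Kyriazis and
Petrushev \cite{GKP} introduced the two-parameter spaces considered here. They proved
that for $0<p\le1$ the four operators $M(\cdot;\varphi)$, $M^*_\ba(\cdot;\varphi)$,
$M^{**}_{\bg}(\cdot;\varphi)$ and $\sM_N$ characterize $H^p$, provided
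\begin{equation}\label{old}
\varphi\in\cS(\R^2),\qquad \bg>2\dd/p,\qquad N>6|\dd|/p+3|\dd|/2+3 .
\end{equation}
Here $\dd=(d_1,d_2)$ is the vector of dimensions and $|\dd|=d_1+d_2$. Tangential
versions of the square function on such products are treated in \cite{DHL}.

For non-smooth $\varphi$ much is known about \emph{upper} estimates of
$\sup_t|\varphi(t\sqrt L)f|$ in one parameter. See \cite{STW} for Bochner--Riesz means
on $H^p(\R^n)$, and \cite{DT,MM,Wr,DK,CLWY} for general multipliers. The order
$d(1/p-1/2)+1/2$ occurs in \cite{MM} for stratified groups and $1<p\le2$. The question
of which kernels \emph{characterize} Hardy spaces is studied on $\R^n$ in
\cite{UW,U}, and for resolvents and related multipliers of the Laplacian in
\cite{Res}.

We replace each of the conditions \eqref{old} by an optimal one, for all $0<p<\infty$:
\begin{itemize}
\item The operator $M^{**}_{\bg}$ characterizes $H^p$ if and only if $\bg>\dd/p$.
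The operator $\sM_N$ does so if $N>|\dd|/(p\wedge2)$, and for $p\le 2$ only then.
Both necessity statements hold for \emph{every} pair of spaces and operators
(Theorem~\ref{thm:indices}).
\item In the radial characterization, $\varphi$ need only have mixed smoothness
$s_i>d_i|1/p-1/2|+1/2$ in $L^2$, in a dilation invariant sense
(Theorem~\ref{thm:rough}). This covers the Poisson semigroups, all powers of the
resolvents, and the Riesz means of orders $\delta_i>d_i|1/p-1/2|$.
\item The inequality $\|f\|_{H^p}\le c\|M(f;\varphi)\|_p$ holds under an
integrability condition of Wiener type that does not depend on $p$ or $\dd$
(Theorem~\ref{thm:lower}).
\item One example shows that the conditions on $s_i$, and on $N$ for $p>2$, cannot be
relaxed in our class of spaces, not even to equality (Theorem~\ref{thm:sharp}).
\end{itemize}

The sharp smoothness rests on the control of the product square function by the
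maximal function (Proposition~\ref{prop:S}). Such inequalities are due to Gundy and
Stein \cite{GS}, Brossard \cite{Br} and Merryfield \cite{Me}. For recent versions see
Rey \cite{Rey} and, for spline averages on spaces of homogeneous type, Li, Liang, Wick
and Wu \cite{LLWW}. We use it only as a tool, and prove the version we need by
Merryfield's method of treating one variable at a time.

The article is organized as follows. Section~\ref{sec:setting} contains the setting
and Section~\ref{sec:main} the main results. The tangential and grand maximal
operators are studied in Section~\ref{sec:indices}, and the radial operators in
Section~\ref{sec:radial}. Section~\ref{sec:example} is devoted to the example. The
proof of Proposition~\ref{prop:S} is placed in the appendix.

\emph{Notation}: Bold letters denote pairs; products of pairs and inequalities between
them are taken coordinatewise. A function on $\R^2$ is called \emph{even} if it is even
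in each variable. We write $\avg_E g$ for the mean of $g$ over $E$ and
$a\wedge b:=\min\{a,b\}$. Positive constants $c,C$ may change from line to line, and
$A\sim B$ means $c^{-1}A\le B\le cA$.

\section{Setting and background}\label{sec:setting}

\subsection{The setting}
Our assumptions are those of \cite[Sections 2 and 7]{GKP}. Each of $X_1,X_2$ is a
\emph{coordinate space} $(Y,\rho,\mu,L)$ in the following sense.

I. $(Y,\rho)$ is a locally compact metric space, $\mu$ is a Radon measure with
$\mu(Y)=\infty$, and $V(x,t):=\mu(B(x,t))$ satisfies $0<V(x,2t)\le cV(x,t)<\infty$.

II. $L$ is a non-negative self-adjoint operator on $L^2(Y)$ preserving real functions.
Its heat kernel satisfies $\int p_t(x,y)\,d\mu(y)=1$ and, for some $\alpha>0$ and all
$\rho(y,y')\le\sqrt t$,
\[
|p_t(x,y)|+\Big(\frac{\sqrt t}{\rho(y,y')}\Big)^{\alpha}|p_t(x,y)-p_t(x,y')|
\le \frac{C\exp(-c\rho(x,y)^2/t)}{[V(x,\sqrt t)V(y,\sqrt t)]^{1/2}} .
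\]

The \emph{dimension} of $Y$ is the infimum of the exponents $d$ for which
\begin{equation}\label{doubling}
V(x,\lambda t)\le c\lambda^dV(x,t),\qquad x\in Y,\ t>0,\ \lambda\ge1 .
\end{equation}
We denote the dimension of $X_i$ by $d_i$. The hypotheses of our positive results are
strict inequalities. In proving them we therefore increase $d_i$ slightly and assume
that \eqref{doubling} holds with $d=d_i$.

On $X:=X_1\times X_2$ we use the product measure $\mu$ and the rectangles
$Q(\xx,\tt):=B(x_1,t_1)\times B(x_2,t_2)$, of measure $V(\xx,\tt)$. We write
$F(\tt\sqrt L):=F(t_1\sqrt{L_1},t_2\sqrt{L_2})$. The symbol $\cM$ denotes the uncentered
Hardy--Littlewood maximal operator on $Y$ and the strong maximal operator on $X$, and
$\cM_rg:=(\cM|g|^r)^{1/r}$.

\subsection{Functional calculus}
Put $D_{t,\sigma}(x,y):=V(x,t)^{-1}(1+\rho(x,y)/t)^{-\sigma}$. We use the following
known facts.

(F1) If $F\in\cS(\R)$ is even, then $F(t\sqrt L)$ has a symmetric kernel $K$ such that,
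for every $\sigma>0$ and $\rho(y,y')\le t$,
\[
|K(x,y)|+(t/\rho(y,y'))^{\alpha}|K(x,y)-K(x,y')|\le c_\sigma D_{t,\sigma}(x,y).
\]
The constant is bounded by a Schwartz seminorm of $F$. The analogous statement holds
on $X$ \cite[Theorems 2.1 and 4.21]{GKP}.

(F2) The operator $\cos(\tau\sqrt L)$ moves supports by at most $c|\tau|$. If
$F\in\cS(\R^2)$ is even and $\supp\widehat F\subset[-A,A]^2$, then the kernel of
$F(\tt\sqrt L)$ vanishes unless $\yy\in Q(\xx,cA\tt)$. If
$|F(\bl)|\le(1+|\bl|)^{-\sigma}$ with $\sigma$ large, then this kernel is bounded by
$c[V(\xx,\tt)V(\yy,\tt)]^{-1/2}$ \cite[Propositions 4.16 and 4.17]{GKP}.

Fix an even $\zeta\in C_c^\infty(\R)$ with $0\le\zeta\le1$, $\zeta=0$ on $[0,1/2]$ and
$\zeta=1$ on $[1,2]$. Define $\theta(2\lambda):=(1-\zeta(\lambda)^2)/(1+\zeta(\lambda)^2)$
for $|\lambda|\le1$, and $\theta(2\lambda):=0$ otherwise. Then $\theta$ is smooth, equals
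$1$ on $[-1,1]$, is supported in $[-2,2]$, and
\begin{equation}\label{psi}
\psi:=\theta-\theta(2\,\cdot)=\zeta^2\,(\theta+\theta(2\,\cdot)).
\end{equation}
Let $\tilde\psi:=\theta(\cdot/2)-\theta(4\,\cdot)$, so that $\tilde\psi\psi=\psi$, and set
\[
P_j:=\theta(2^{-j}\sqrt L),\qquad \Delta_j:=\psi(2^{-j}\sqrt L),\qquad
\tilde\Delta_j:=\tilde\psi(2^{-j}\sqrt L).
\]
Since $\mu(Y)=\infty$, the Gaussian bound gives $\ker L=\{0\}$. Hence
$\sum_{j\in\Z}\Delta_j=I$ strongly on $L^2$. For $g$ with values in a separable Hilbert
space let $Sg:=(\sum_j\|\Delta_jg\|^2)^{1/2}$.

(F3) For $1<p<\infty$ one has $\|Sg\|_p\sim\|g\|_p$. This follows from the multiplier
theorem of \cite{DOS} by randomization and duality. Also, $\cM_r$ is bounded on
$L^p(Y;\ell^2)$ for $r<p\wedge2$ \cite{GLY}.

\subsection{Peetre type maximal inequality}
For a function $g$ on $Y$ with values in a Hilbert space or in $\ell^\infty_n$ put
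\[
g^*_j(x):=\sup_{y\in Y}\|g(y)\|(1+2^j\rho(x,y))^{-\gamma_0}.
\]
The exponent $\gamma_0$ is fixed sufficiently large in each proof. By (F1),
\begin{equation}\label{star}
\big(F(2^{-j}\sqrt L)g\big)^*_j\le c\,g^*_j
\end{equation}
uniformly for even $F$ in a bounded subset of $\cS(\R)$. The next lemma is standard;
cf.\ \cite{ST} and \cite[Theorem 6.4]{GKP}.

\begin{lemma}\label{lem:peetre}
Let $0<r\le1$ and $\gamma_0>2d/r$. If $g\in L^2$ has $\sqrt L$-spectrum in $[0,A2^j]$, then
\[
g^*_j(x)^r\le c\int_YD_{2^{-j},\gamma_0r-d}(x,y)\|g(y)\|^r\,d\mu(y)\le c\,\cM(\|g\|^r)(x),
\]
where $c$ depends on $A$ but not on $g$ or on the target space. The same holds on $X$,
with products of the corresponding factors.
\end{lemma}

\begin{proof}
We have $g=\theta(A^{-1}2^{-j}\sqrt L)g$. By (F1), $\|g(z)\|\le cV(z,2^{-j})^{-1/2}\|g\|_2$,
so $g^*_j(x)<\infty$. The same identity gives
$g_j^*(x)\le c\int D_{2^{-j},0}(y,x)(1+2^j\rho(x,y))^{-\gamma_0}\|g(y)\|\,d\mu(y)$.
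By \eqref{doubling} this is at most $c\,g_j^*(x)^{1-r}$ times the integral in the lemma.
The second inequality follows by summing over annuli.
\end{proof}

\section{Maximal operators and the main results}\label{sec:main}

Let $\cS'$ be the space of distributions associated with $L_1,L_2$
\cite[Section 5]{GKP}. A function $\varphi\in\cS(\R^2)$ is \emph{admissible} if it is
real, even, and $\varphi(\zero)\ne0$. For $f\in\cS'$ define
\begin{align*}
M(f;\varphi)(\xx)&:=\sup_{\tt>\zero}|\varphi(\tt\sqrt L)f(\xx)|,\\
M^*_\ba(f;\varphi)(\xx)&:=\sup_{\tt>\zero}\ \sup_{\rho_i(x_i,y_i)\le a_it_i}|\varphi(\tt\sqrt L)f(\yy)|,\\
M^{**}_{\bg}(f;\varphi)(\xx)&:=\sup_{\tt>\zero}\ \sup_{\yy\in X}
|\varphi(\tt\sqrt L)f(\yy)|\prod_{i=1,2}(1+\rho_i(x_i,y_i)/t_i)^{-\gamma_i}.
\end{align*}
For $N\in\mathbb N$ let $\mathcal F_N$ be the set of admissible $\varphi$ with
$|\partial^\beta\varphi(\bl)|\le(1+|\bl|)^{-N}$ for $|\beta|\le N$, and put
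$\sM_Nf:=\sup_{\varphi\in\mathcal F_N}M^*_\one(f;\varphi)$. The space $H^p$, $0<p<\infty$,
is defined by the quasi-norm
\[
\|f\|_{H^p}:=\Big\|\sup_{\tt>\zero}\big|e^{-t_1^2L_1-t_2^2L_2}f\big|\Big\|_p .
\]
Our starting point is \cite[Theorem 7.5 and Propositions 7.7--7.9]{GKP}: for admissible
$\varphi$, $\ba\ge\one$, and sufficiently large $\bg$ and $N$,
\begin{equation}\label{GKP}
\|f\|_{H^p}\sim\|M(f;\varphi)\|_p\sim\|M^*_\ba(f;\varphi)\|_p
\sim\|M^{**}_{\bg}(f;\varphi)\|_p\sim\|\sM_Nf\|_p ,
\end{equation}
and $H^p=L^p$ for $p>1$.

\begin{theorem}\label{thm:indices}
Let $0<p<\infty$ and let $\varphi$ be admissible.

$(i)$ For $\bg>\zero$, the equivalence $\|M^{**}_{\bg}(f;\varphi)\|_p\sim\|f\|_{H^p}$ holds
on $\cS'$ if and only if $\bg>\dd/p$.

$(ii)$ If $N>|\dd|/(p\wedge2)$, then $\|\sM_Nf\|_p\sim\|f\|_{H^p}$ on $\cS'$. For $p\le2$
this condition is also necessary.
\end{theorem}

Non-smooth functions of $L_1,L_2$ need not act on $\cS'$, so the next results are stated
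for $f\in L^2(X)$. Suprema of families of $L^2$ functions are understood as essential
suprema. In an equivalence of quasi-norms both sides may be infinite. Put
\[
\|\varphi\|_{W^\bs}^2:=\int_{\R^2}|\widehat\varphi(\bm\tau)|^2
\prod_{i=1,2}(1+|\tau_i|)^{2s_i}\,d\bm\tau,\qquad
s_i(p):=d_i\Big|\frac1p-\frac12\Big|+\frac12 .
\]

\begin{definition}
Let $s_1,s_2>1/2$. An \emph{$\bs$-block} is a real even function $\varphi$ supported in
$[-1,1]^2$ with $\|\varphi\|_{W^\bs}\le1$. The class $\cA^\bs$ consists of all sums
$\sum_nc_n\varphi_n(\tt_n\bl)$, where the $\varphi_n$ are $\bs$-blocks, $\tt_n>\zero$, and
$\sum|c_n|<\infty$. The \emph{radial grand maximal function} $\sR_\bs f$ is the supremum
of $M(f;\varphi)$ over all $\bs$-blocks $\varphi$.
\end{definition}

\begin{theorem}\label{thm:rough}
Let $0<p<\infty$, $\bs>\bs(p)$, and let $\varphi\in\cA^\bs$ with $\varphi(\zero)\ne0$. Then
\[
\|f\|_{H^p}\sim\|M(f;\varphi)\|_p\sim\|\sR_\bs f\|_p,\qquad f\in L^2(X).
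\]
If $\varphi$ has compact support, then $M$ may be replaced by $M^*_\ba$ for any
$\ba\ge\one$, or by $M^{**}_{\bg}$ for any $\bg>\dd/p$.
\end{theorem}

One half of this theorem holds in much greater generality. Let
\[
\square\varphi(\bl):=\varphi(\lambda_1,\lambda_2)-\varphi(2\lambda_1,\lambda_2)
-\varphi(\lambda_1,2\lambda_2)+\varphi(2\lambda_1,2\lambda_2).
\]

\begin{theorem}\label{thm:lower}
Let $\varphi$ be a bounded Borel function on $[0,\infty)^2$ that is continuous at $\zero$,
tends to $0$ as $|\bl|\to\infty$, and satisfies $\varphi(\zero)\neq0$ and
\begin{equation}\label{wiener}
\int_0^\infty\!\!\int_0^\infty|\square\varphi(\bl)|\,
\frac{d\lambda_1\,d\lambda_2}{\lambda_1\lambda_2}<\infty .
\end{equation}
Then $\|f\|_{H^p}\le c\|M(f;\varphi)\|_p$ for every $0<p<\infty$ and $f\in L^2(X)$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
For any real $d_1,d_2\ge1$ there are coordinate spaces of these dimensions with the
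following properties.

$(i)$ If $p>2$ and $N\le|\dd|/2$, then $\sM_N$ is not bounded on $L^p$.

$(ii)$ If $p\ne2$ and $s_i\le s_i(p)$ for some $i$, then there is a real, even,
continuous, compactly supported $\varphi$ with $\varphi(\zero)=1$ and
$\|\varphi\|_{W^\bs}<\infty$ for which the inequality
$\|M(f;\varphi)\|_p\le c\|f\|_{H^p}$, $f\in L^2$, fails.
\end{theorem}

For $p=2$ the threshold is $s_i(2)=1/2$, and at this order $W^\bs$ contains unbounded
functions.

\begin{remark}\rm
The class $\cA^\bs$ contains all admissible functions and all real even compactly
supported functions in $W^\bs$. In particular it contains
$\prod_i(1-\lambda_i^2)_+^{\delta_i}$ for $\delta_i>s_i-1/2$.

It also contains $\phi_1\otimes\phi_2$ whenever each factor $\phi$ is real, even,
continuous, vanishes at infinity, and satisfies
$(\lambda\frac d{d\lambda})^k\phi\in L^1((0,\infty),d\lambda/\lambda)$ for all $k\ge1$.
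This is seen from the identity
\[
\phi=\sum_{j\in\Z}\big(\phi(2^j)-\phi(2^{j+1})\big)\theta(2^{-j}\cdot)
+\sum_{j\in\Z}\big(\phi-\phi(2^j)\big)\psi(2^{-j}\cdot).
\]
Thus $e^{-|\lambda|^a}$ and $(1+\lambda^2)^{-a}$ with any $a>0$, and even
$1/\log(e+\lambda^2)$, characterize $H^p$ for all $p>0$.
\end{remark}

\section{The tangential and grand maximal operators}\label{sec:indices}

\subsection{Sufficiency}

\begin{proof}[Proof of the sufficiency in Theorem~\ref{thm:indices}]
By \eqref{GKP} only the upper estimates need proof.

(i) We argue as in \cite{FS}. Choose $r<p$ with $\bg\ge\dd/r$. The number
$|\varphi(\tt\sqrt L)f(\yy)|^r$ is at most the mean of $M^*_\one(f;\varphi)^r$ over
$Q(\yy,\tt)$. Enlarging this rectangle so that it contains $\xx$ and using
\eqref{doubling}, we get
\begin{equation}\label{tang}
M^{**}_{\bg}(f;\varphi)\le c\,\cM_r\big(M^*_\one(f;\varphi)\big).
\end{equation}
Now apply \eqref{GKP}.

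(ii) Choose $r<p\wedge2$ with $N>|\dd|/r$, and let $\varphi\in\mathcal F_N$. Take an even
real $\vartheta\in\cS(\R^2)$ with $\supp\widehat\vartheta\subset[-1,1]^2$ and
$\widehat\vartheta=1$ near $\zero$. Put $\vartheta_m:=4^m\vartheta(2^m\cdot)$,
$\varphi_0:=\varphi*\vartheta_0$, and $\varphi_m:=\varphi*(\vartheta_m-\vartheta_{m-1})$ for
$m\ge1$. All moments of $\vartheta_m-\vartheta_{m-1}$ vanish, so Taylor's formula gives
\[
|\varphi_m(\bl)|\le c2^{-mN}(1+|\bl|)^{-N},\qquad
\supp\widehat{\varphi_m}\subset[-2^m,2^m]^2 .
\]

Let $\Psi_0:=\theta\otimes\theta$ and $\Psi_k:=\Psi_0(2^{-k}\cdot)-\Psi_0(2^{1-k}\cdot)$ for
$k\ge1$. Take an even real $\Lambda_0\in\cS(\R^2)$ that is positive on $[-2,2]^2$ and has
$\supp\widehat{\Lambda_0}\subset[-1,1]^2$. Put
$\Lambda_k(\bl):=|2^{-k}\bl|^{2N}\Lambda_0(2^{-k}\bl)$ for $k\ge1$. Then
$\Psi_k=\Lambda_k\,\Xi(2^{-k}\cdot)$, where $\Xi$ is one of two fixed even functions in
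$C_c^\infty(\R^2)$. Let $f^\sharp$ be the sum of $M^*_\one(f;\Xi)$ over these two functions.
Each of them is a difference of admissible functions, so
$\|f^\sharp\|_p\le c\|f\|_{H^p}$.

Fix $\xx,\yy,\tt$ with $\rho_i(x_i,y_i)\le t_i$. Put $F:=\varphi_m\Lambda_k$ and
$g:=\Xi(2^{-k}\tt\sqrt L)f$. For every $\sigma$,
\[
|F(\bl)|\le c_\sigma2^{-(m+k)N}(1+2^{-k}|\bl|)^{-\sigma},\qquad
\supp\widehat F\subset[-2^{m+1},2^{m+1}]^2 .
\]
By (F2), the kernel $K(\yy,\cdot)$ of $F(\tt\sqrt L)$ is supported in a rectangle
$Q:=Q(\yy,C2^m\tt)$ containing $\xx$. Applying (F2) to $F^2$ on the diagonal, we also get
$\|K(\yy,\cdot)\|_2\le c2^{-(m+k)N}V(\yy,2^{-k}\tt)^{-1/2}$. Hence
\[
|(\varphi_m\Psi_k)(\tt\sqrt L)f(\yy)|=|F(\tt\sqrt L)g(\yy)|
\le c2^{-(m+k)(N-|\dd|/2)}\big(\avg_Q|g|^2\big)^{1/2}.
\]
Since $|g(\zz)|\le f^\sharp$ on $Q(\zz,2^{-k}\tt)$, we have
\[
\avg_Q|g|^r\le\cM_rf^\sharp(\xx)^r,\qquad
\sup_Q|g|\le c2^{(m+k)|\dd|/r}\cM_rf^\sharp(\xx).
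\]
Therefore $(\avg_Q|g|^2)^{1/2}\le c2^{(m+k)|\dd|(1/r-1/2)}\cM_rf^\sharp(\xx)$, and so
\[
|(\varphi_m\Psi_k)(\tt\sqrt L)f(\yy)|\le c2^{-(m+k)(N-|\dd|/r)}\cM_rf^\sharp(\xx).
\]
The series $\sum_{m,k}\varphi_m\Psi_k$ converges to $\varphi$ in $\cS(\R^2)$, so by (F1) we
may sum these estimates. This gives $\sM_Nf\le c\,\cM_rf^\sharp$.
\end{proof}

\subsection{Necessity}
We need test functions at every point and every scale. For $y\in Y$ let $\nu_y$ be the
positive measure on $[0,\infty)$ for which the kernel of $F(\sqrt L)$ at $(y,y)$ equals
$\int F\,d\nu_y$.

\begin{lemma}\label{lem:test}
$(a)$ There is $c>0$ such that $V(y,5t)\ge(1+c)V(y,t)$ for all $y\in Y$ and $t>0$.

$(b)$ For an even $\chi\in C_c^\infty(\R\setminus\{0\})$, $\chi\ge0$, let $f_{y,t}$ be
$V(y,t)$ times the kernel of $\chi(t\sqrt L)$ at $(\cdot,y)$. Then
$\|\sup_{s>0}|e^{-s^2L}f_{y,t}|\|_p^p\le cV(y,t)$. If $\chi=1$ on $[1/A,A]$ with $A$ large,
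then $f_{y,t}(y)\ge c>0$ for all $y,t$.
\end{lemma}

\begin{proof}
(a) Suppose that no $z$ satisfies $2t\le\rho(y,z)<4t$. Then $B:=B(y,2t)$ has positive
distance from its complement. By (F2), $L^2(B)$ is invariant under $\cos(\tau\sqrt L)$ for
small $\tau$. Hence it is invariant for all $\tau$, and thus under $e^{-sL}$. It follows that
\[
1=\int_Bp_s(y,z)\,d\mu(z)\le c\mu(B)/V(y,\sqrt s)\to0\quad\text{as }s\to\infty,
\]
which is absurd. So such a point $z$ exists. Then
$B(z,t)\subset B(y,5t)\setminus B(y,t)$ and $V(z,t)\ge cV(y,t)$.

(b) The functions $e^{-s^2\lambda^2}\chi(\lambda)$, $s>0$, form a bounded subset of
$\cS(\R)$. Thus (F1) gives $|e^{-s^2L}f_{y,t}|\le c_\sigma(1+\rho(\cdot,y)/t)^{-\sigma}$,
and the first claim follows.

By the Markov property and the Gaussian bound, $p_{t^2/2}(y,\cdot)$ has integral at least
$1/2$ over $B(y,Ct)$. The Cauchy--Schwarz inequality then gives
\[
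\int e^{-t^2\lambda^2}d\nu_y(\lambda)=p_{t^2}(y,y)\ge c/V(y,t).
\]
On the other hand, $\nu_y([0,1/s])\le e\,p_{s^2}(y,y)\le c/V(y,s)$ for all $s$. By (a) and
\eqref{doubling}, the sets $\{\lambda<1/(At)\}$ and $\{\lambda>A/t\}$ therefore contribute
$o(1)/V(y,t)$ to the integral as $A\to\infty$, uniformly in $y,t$. This proves the second
claim.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem~\ref{thm:indices}]
Let $f:=f_{y_1,t_1}\otimes f_{y_2,t_2}$, with $A$ large. Then
$\|f\|_{H^p}^p\le cV(\yy,\tt)$. The measures $\nu_{y_i}$ are positive, so for each
admissible $\varphi$ there is $\eps>0$ such that
$|\varphi(\eps\tt\sqrt L)f(\yy)|\ge c$ for all $\yy,\tt$.

We use an elementary fact: if $b_k>0$ and $\sum_{l\ge k}b_l\le Cb_k$ for all $k\ge0$, then
$b_k\le C(1-1/C)^kb_0$. Indeed, each tail of the series is at most $1-1/C$ times the
preceding one.

(i) We have $M^{**}_{\bg}(f;\varphi)\ge c5^{-k\gamma_1}$ on
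$B(y_1,5^kt_1)\times B(y_2,t_2)$. Integrate over the differences of these sets and use
Lemma~\ref{lem:test}(a). The assumed equivalence yields
\[
\sum_{k\ge0}5^{-k\gamma_1p}V_1(y_1,5^kt_1)\le CV_1(y_1,t_1)\quad\text{for all }y_1,t_1 .
\]
Replacing $t_1$ by $5^kt_1$, we see that the terms of this series satisfy the hypothesis
above. Hence \eqref{doubling} holds on $X_1$ with an exponent smaller than $\gamma_1p$.
Thus $d_1<\gamma_1p$, and by symmetry $d_2<\gamma_2p$.

(ii) The functions $c5^{-kN}\Psi_0(\eps5^{-k}\cdot)$, $k\ge0$, belong to $\mathcal F_N$ for
a small fixed $c$. Using them with the dilation $5^k\tt$, we get $\sM_Nf\ge c5^{-kN}$ on
$Q(\yy,5^k\tt)$. As in (i), there is $\eta>0$ with
$V(\yy,5^k\tt)\le C5^{k(Np-\eta)}V(\yy,\tt)$ for all $\yy,\tt,k$.

Put $\Gamma_i(\lambda):=\sup_{y,t}V_i(y,\lambda t)/V_i(y,t)$. Then
$\Gamma_1(5^k)\Gamma_2(5^k)\le C5^{k(Np-\eta)}$. Each $\Gamma_i$ is non-decreasing and
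submultiplicative. So if $\Gamma_i(\lambda_0)=\lambda_0^d$ for one $\lambda_0>1$, then
\eqref{doubling} holds with this $d$. Hence $\Gamma_i(\lambda)\ge\lambda^{d_i}$, and we
conclude that $|\dd|\le Np-\eta$.
\end{proof}

\section{Radial maximal operators generated by non-smooth functions}\label{sec:radial}

\subsection{The lower estimate}
For $\eta>0$ let $\mathcal B_\eta$ be the set of functions $\Phi$ on $(0,\infty)$ of the form
\[
\Phi(2^u)=\int_u^\infty k(v)\,dv,\qquad k\in\cS(\R),\quad\supp\widehat k\subset[-\eta,\eta].
\]
Wiener's lemma will reduce Theorem~\ref{thm:lower} to these functions. They decay too slowly
for the usual proofs of \eqref{GKP}. We overcome this by an approximation on a half-line.

\begin{lemma}\label{lem:lower}
Given $\eta,p>0$, there are $\Phi_0,\Phi_1\in\mathcal B_\eta$ and $c>0$ such that for all $n$
and all $g\in L^2(Y;\ell^\infty_n)$
\[
\Big\|\sup_j\|P_jg\|\Big\|_p\le c\big(\|G_0\|_p+\|G_1\|_p\big),\qquad
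G_\iota:=\sup_j\|\Phi_\iota(2^{-j}\sqrt L)g\| .
\]
\end{lemma}

\begin{proof}
Fix $r<p\wedge1$ and put $Z:=\sup_j(\Delta_jg)^*_j$. By Lemma~\ref{lem:peetre},
$Z\le c\cM_r(\cM\|g\|)\in L^2$.

For a function $e$ on $(0,\infty)$ let $[e]$ be the norm of $u\mapsto e(2^u)$ in the Sobolev
space $W^{m,1}(\R)$, where $m$ is large. We have
$e(2^{-j}\sqrt L)g=\sum_le(2^{-j}\sqrt L)\tilde\Delta_l\Delta_lg$. The $C^{m-1}$ norms of the
functions $e(2^{l-j}\cdot)\tilde\psi$, $l\in\Z$, sum to at most $c[e]$. So \eqref{star} gives
\begin{equation}\label{eZ}
\|e(2^{-j}\sqrt L)g\|\le c[e]Z\quad\text{a.e.}
\end{equation}
Take any $\Phi_0\in\mathcal B_\eta$ with $\int k=1$. Then $[\theta-\Phi_0]<\infty$, so
$\sup_j\|P_jg\|\le G_0+cZ$. It remains to find $\Phi_1$ with $\|Z\|_p\le c\|G_1\|_p$.

The restrictions to $(-3,\infty)$ of the Schwartz functions with Fourier support in
$[-\eta,\eta]$ are dense in $W^{m,1}(-3,\infty)$. Indeed, a functional annihilating them
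defines a tempered distribution supported in $[-3,\infty)$. Its Fourier transform is the
boundary value of a function holomorphic in a half-plane, and it vanishes on $(-\eta,\eta)$.
Hence the distribution, and with it the functional, is zero.

So for any $\eps>0$ there is $\Phi_1\in\mathcal B_\eta$, with $\Phi_1(2^u)$ a Schwartz function
of $u$, such that
\[
e:=(\Phi_1-\psi)\big(1-\theta(8\,\cdot)\big)\quad\text{satisfies}\quad[e]\le\eps .
\]
The function $\Phi_1-e$ is bounded and coincides with $\psi$ on $[1/4,\infty)$. Therefore
$g_j:=(\Phi_1-e)(2^{-j}\sqrt L)g$ has spectrum in $[0,2^{j+1}]$, and
$\Delta_jg=\tilde\Delta_jg_j$. By \eqref{eZ}, $\|g_j\|\le G_1+c\eps Z$. Now \eqref{star} and
Lemma~\ref{lem:peetre} yield
\[
Z^r\le c_1\cM(G_1^r)+c_1\eps^r\cM(Z^r),
\]
with $c_1$ independent of $\eps$. Choose $\eps$ so that $T:=c_1\eps^r\cM$ has norm at most
$1/2$ on both $L^{2/r}$ and $L^{p/r}$. Iterate the inequality. Since $T^n(Z^r)\to0$ in
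$L^{2/r}$, we obtain $Z^r\le c_1\sum_{n\ge0}T^n\cM(G_1^r)$ a.e. Hence
$\|Z\|_p\le c\|G_1\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $u\in\R^2$ put $k(u):=\square\varphi(2^{u_1},2^{u_2})$. Then $k\in L^1(\R^2)$. Telescoping
and the decay of $\varphi$ give
\begin{equation}\label{tele}
\int_{v\ge u}k(v)\,dv=\int_{[0,1]^2}\varphi(2^{u_1+v_1},2^{u_2+v_2})\,dv .
\end{equation}
Letting $u_1,u_2\to-\infty$, we get $\int k=\varphi(\zero)\ne0$. Thus $\widehat k$ has no zeros
on some square $[-\eta,\eta]^2$. By Wiener's lemma \cite[Section 7.2]{Ru}, every $L^1$ function
with Fourier support in this square equals $k*k'$ for some $k'\in L^1$.

In view of \eqref{tele}, for any $\Phi,\Phi'\in\mathcal B_\eta$ there is then a finite measure
$\nu$ on $(0,\infty)^2$ such that
\[
\Phi(\lambda_1)\Phi'(\lambda_2)=\int\varphi(\tt\bl)\,d\nu(\tt),\qquad\bl>\zero .
\]
The joint spectral measure vanishes on the axes. So Fubini's theorem gives
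$M(f;\Phi\otimes\Phi')\le\|\nu\|\,M(f;\varphi)$ a.e.

We indicate by a superscript the variable in which an operator acts. Apply
Lemma~\ref{lem:lower} in $x_1$ to $(P^2_{j_2}f)_{|j_2|\le n}$, integrate in $x_2$, and let
$n\to\infty$. Then apply it in the same way in $x_2$ to
$(\Phi_\iota(2^{-j_1}\sqrt{L_1})f)_{|j_1|\le n}$. This bounds
$\|\sup_\jj|P^1_{j_1}P^2_{j_2}f|\|_p$ by four terms of the form
$c\|M(f;\Phi\otimes\Phi')\|_p$, and hence by $c\|M(f;\varphi)\|_p$.

Finally, $\Psi_0(\tt\sqrt L)f=\Psi_0(\tt\sqrt L)P^1_{j_1}P^2_{j_2}f$ if $2\le2^{j_i}t_i<4$.
By (F1) and Lemma~\ref{lem:peetre},
$M(f;\Psi_0)\le c\cM_r(\sup_\jj|P^1_{j_1}P^2_{j_2}f|)$ with $r<p\wedge1$. An appeal to
\eqref{GKP} completes the proof.
\end{proof}

\subsection{The upper estimate}
For $f\in L^2(X)$ put $Sf:=(\sum_{j,k}|\Delta^1_j\Delta^2_kf|^2)^{1/2}$.

\begin{proposition}\label{prop:S}
If $0<p<\infty$ and $f\in L^2(X)$, then $\|Sf\|_p\le c\|f\|_{H^p}$.
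\end{proposition}

For $p>1$ this follows by iterating (F3). The case $p\le1$ is proved in the appendix.

The next three lemmas concern Hilbert space valued functions in $L^2$ of a coordinate space,
with $0<p<\infty$. We will use that, by Lemma~\ref{lem:peetre} and (F3),
\begin{equation}\label{G}
G:=\Big(\sum_l\big((g_l)^*_l\big)^2\Big)^{1/2}\quad\text{satisfies}\quad
\|G\|_p\le c\Big\|\Big(\sum_l\|g_l\|^2\Big)^{1/2}\Big\|_p
\end{equation}
whenever each $g_l$ has spectrum in $[0,A2^l]$. The first lemma is a vector-valued form of a
familiar fact.

\begin{lemma}\label{lem:PS}
$\|\sup_j\|P_jg\|\|_p\le c\|Sg\|_p$.
\end{lemma}

\begin{proof}
For $p>1$ use $\|P_jg\|\le c\cM\|g\|$ and (F3). Let $p\le1$ and $\|Sg\|_p<\infty$, and define
$G$ by \eqref{G} with $g_l:=\Delta_lg$. For $\lambda>0$ put $\Omega:=\{G>\lambda\}$ and
$E_l:=\{y:\rho(y,\Omega^c)<2^{-l}\}$. Write $g=g'+g''$ with
$g':=\sum_l\tilde\Delta_l(1_{E_l}g_l)$.

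For each $y$ there is one point of $\Omega^c$ within distance $2^{1-l}$ of $y$ for all $l$ with
$y\in E_l$. Hence $\sum_l1_{E_l}\|g_l\|^2\le c(G\wedge\lambda)^2$, and
$\|g'\|_2\le c\|G\wedge\lambda\|_2$.

If $x\notin\Omega$, then $\|g_l(y)\|\le\lambda(1+2^l\rho(x,y))^{\gamma_0}$. By (F1) the kernel of
$P_j\tilde\Delta_l$ is bounded by $c_\sigma D_{2^{-l},\sigma}$ uniformly in $j$. So
\begin{align*}
\int_{\Omega^c}\sup_j\|P_jg''\|\,d\mu
&\le c\lambda\sum_l\int_{E_l^c}\int_{\Omega^c}D_{2^{-l},d+2}(y,x)\,d\mu(x)\,d\mu(y)\\
&\le c\lambda\int_\Omega\sum_{l:\,y\notin E_l}\big(2^l\rho(y,\Omega^c)\big)^{-1}d\mu(y)
\le c\lambda\mu(\Omega).
\end{align*}
Therefore $\mu\{\sup_j\|P_jg\|>\lambda\}\le c\lambda^{-2}\|G\wedge\lambda\|_2^2$. Integrate
against $\lambda^{p-1}d\lambda$ and use \eqref{G}.
\end{proof}

\begin{lemma}\label{lem:wave}
Let $R\ge1$ and $\kappa>d|1/p-1/2|$. Let $T_l$ be contractions between two Hilbert space valued
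$L^2$ spaces. Assume that they commute with the functions of $L$ and move supports by at most
$cR2^{-l}$. If $g_l$ has spectrum in $[0,A2^l]$, then
\[
\Big\|\Big(\sum_l\|T_lg_l\|^2\Big)^{1/2}\Big\|_p
\le cR^\kappa\Big\|\Big(\sum_l\|g_l\|^2\Big)^{1/2}\Big\|_p .
\]
\end{lemma}

\begin{proof}
The case $p=2$ is trivial. Let $p<2$, and choose $r<p$ with $d(2-p)/(2r)\le\kappa$. We may assume
$0<\|G\|_p<\infty$. Put $w:=(\cM_rG)^{p-2}$. Covering $Y$ by balls of radius $R2^{-l}$ whose fixed
dilates have bounded overlap, we get
\[
\int\|T_lg_l\|^2w\,d\mu\le c\int\|g_l(y)\|^2\sup_{B(y,CR2^{-l})}w\ d\mu(y).
\]
Let $B:=B(y,2^{-l})$. On $B(y,CR2^{-l})$ we have $\cM(G^r)\ge cR^{-d}\avg_BG^r$. So by Jensen's
inequality the supremum is at most $cR^{2\kappa}\avg_BG^{p-2}$. Fubini's theorem now gives
\[
\sum_l\int\|T_lg_l\|^2w\,d\mu
\le cR^{2\kappa}\int\sum_l\big((g_l)^*_l\big)^2G^{p-2}\,d\mu=cR^{2\kappa}\|G\|_p^p .
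\]
By H\"older's inequality, the $p$th power of the left side in the lemma is at most
$(cR^{2\kappa}\|G\|_p^p)^{p/2}\|\cM_rG\|_p^{p(1-p/2)}$. It remains to use \eqref{G}.

For $p>2$ write
$\langle T_lg_l,h_l\rangle=\langle g_l,T_l^*\theta(A^{-1}2^{-l}\sqrt L)h_l\rangle$. Then apply
the case just proved to $T_l^*$ and $p'$, together with (F1) and (F3).
\end{proof}

Let $d\nu(\tau):=(1+|\tau|)^{-2s}d\tau$ on $\R$ and
$e_\tau(\lambda):=(\cos\tau\lambda-1)\theta(\lambda)$. For $g$ with values in $\mathcal H$ define
\[
Ug:=\big(e_\tau(2^{-j}\sqrt L)g\big)_{j\in\Z,\ \tau\in\R},
\]
which we regard as a function with values in $\ell^2(\Z;L^2(\nu;\mathcal H))$.

\begin{lemma}\label{lem:U}
If $s>d|1/p-1/2|+1/2$, then $\|Ug\|_p\le c\|Sg\|_p$.
\end{lemma}

\begin{proof}
Choose $\kappa$ with $d|1/p-1/2|<\kappa<s-1/2$. We have
\[
e_\tau(2^{-j}\sqrt L)g=\sum_{k\ge0}\big(\cos(\tau2^{-j}\sqrt L)-I\big)\Delta_{j-k}g .
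\]
Let $U_{m,k}g$ be the $k$th term, restricted to $2^{m-1}<|\tau|\le2^m$ if $m\ge1$ and to
$|\tau|\le1$ if $m=0$. This set of $\tau$ has $\nu$-measure at most $c2^{-m(2s-1)}$.

If $k\le m$, then (F2) and Lemma~\ref{lem:wave} with $l=j-k$ and $R=2^{m-k}$ give
\[
\|U_{m,k}g\|_p\le c2^{-m(s-1/2)}2^{(m-k)\kappa}\|Sg\|_p .
\]
If $k>m$, the functions $4^{k-m}(\cos(\tau2^{-k}\lambda)-1)\theta(\lambda/2)$ form a bounded subset
of $\cS(\R)$. So \eqref{star} and \eqref{G} give
\[
\|U_{m,k}g\|_p\le c2^{-m(s-1/2)}4^{m-k}\|Sg\|_p .
\]
Raise these bounds to the power $p\wedge1$ and sum over $m,k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
We first show that $\|\sR_\bs f\|_p\le c\|f\|_{H^p}$. If $\varphi$ is an $\bs$-block and
$1\le a_i<2$, then $\varphi(\ba\,\cdot)$ is a bounded multiple of an $\bs$-block. Hence it suffices
to consider the dilations $t_i=2^{-j_i}$.

Following \cite{CGT}, we use Fourier inversion. For an $\bs$-block,
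\[
\varphi(\bl)=\frac1{4\pi^2}\int_{\R^2}\widehat\varphi(\bm\tau)
\prod_{i=1,2}\big(\theta(\lambda_i)+e_{\tau_i}(\lambda_i)\big)\,d\bm\tau .
\]
Let $U_i$ be the operator $U$ in the variable $x_i$ with $s=s_i$. It is bounded on $L^2$ by
Lemma~\ref{lem:U}. Expand the product and apply the Cauchy--Schwarz inequality in $\bm\tau$.
As $\nu$ is finite, we obtain
\[
\sR_\bs f\le c\Big(M(f;\Psi_0)+\sup_j\|P^1_jU_2f\|+\sup_j\|P^2_jU_1f\|+\|U_1U_2f\|\Big)
\quad\text{a.e.}
\]
The first term is controlled by \eqref{GKP}. By Lemmas~\ref{lem:PS} and~\ref{lem:U} in $x_1$, the
second and fourth terms have $L^p$ quasi-norms at most
\[
c\Big\|\Big(\sum_j\|\Delta^1_jU_2f\|^2\Big)^{1/2}\Big\|_p
=c\big\|U_2\big((\Delta^1_jf)_j\big)\big\|_p\le c\|Sf\|_p .
\]
The last step is Lemma~\ref{lem:U} in $x_2$ for $\ell^2$-valued functions. The third term is
symmetric to the second. Proposition~\ref{prop:S} now gives the claim.

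Let $\varphi\in\cA^\bs$. Then $M(f;\varphi)\le c\,\sR_\bs f$. Its series converges uniformly, so
$\varphi$ is continuous and vanishes at infinity. For a block, Fourier inversion gives
$|\square\varphi(\bl)|\le c(\lambda_1\lambda_2)^\eps$ with some $\eps>0$, and $\square\varphi$
vanishes outside $[0,1]^2$. The integral in \eqref{wiener} is dilation invariant, so it is finite
for every $\varphi\in\cA^\bs$. Theorem~\ref{thm:lower} closes the chain of inequalities.

If $\varphi$ has compact support, then Lemma~\ref{lem:peetre} gives
$M^*_\ba(f;\varphi)\le c\cM_r(M(f;\varphi))$ with $r<p\wedge1$. Together with \eqref{tang}, whose
proof applies unchanged, this proves the last assertion.
\end{proof}

\section{Optimality of the conditions}\label{sec:example}

\subsection{The example}
We construct an operator with a slowly decaying embedded eigenfunction, in the spirit of
von~Neumann and Wigner. Fix $d\ge1$ and put
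\[
\varpi(x):=(x+2)^{d-1}e^{\sqrt{\log(x+2)}},\qquad
a_m:=\frac{1}{\sqrt{(m+2)\varpi(m)}\,\log(m+2)} .
\]
On $Y:=[0,\infty)$ define two step functions. Let $a(x):=a_m$ for $|x-m\pi|<\pi/2$, and
$b(x):=1/(a_m\varpi(m))$ for $m\pi<x<(m+1)\pi$. Then $w:=1/(ab)\sim\varpi$. Let $d\mu:=w\,dx$, and
let $Lg=-w^{-1}(wg')'$ be the Neumann operator, defined by the form $\int|g'|^2\,d\mu$.

We have $V(x,t)\sim t\varpi(x+t)$, so $Y$ is doubling and has dimension $d$. Since $\varpi$ is
increasing, every interval $I=[x_0,x_1]$ satisfies
\[
\int_I|g-g(x_1)|^2\varpi\,dx\le|I|^2\int_I|g'|^2\varpi\,dx .
\]
For a strictly local regular Dirichlet form with complete intrinsic metric, doubling and the
Poincar\'e inequality imply condition II; see \cite{Sturm,CKP}. Thus $Y$ is a coordinate space.

For large $R$ let $\eta_R(\lambda):=\theta(R(|\lambda|-1))$. Let $g_R$ and $f_0$ be the kernels of
$\eta_R(\sqrt L)$ and $\tilde\psi(\sqrt L)$ at $(\cdot,0)$. Then $g_R=\eta_R(\sqrt L)f_0$. By
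Lemma~\ref{lem:test}(b), $f_0$ belongs to $H^p(Y)$ for every $p$, where $H^p(Y)$ is defined by
the heat maximal function on $Y$.

\begin{lemma}\label{lem:example}
If $0<q<2$, then $R^{-d(1/q-1/2)}\|g_R\|_q\to\infty$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Put $u:=a(x)\cos x$ and $v:=b(x)\sin x$. The functions $u$, $v$, $wu'=-\sin x/b$ and
$wv'=\cos x/a$ are continuous. Both $u$ and $v$ solve $-(wy')'=wy$. Moreover,
\[
\int_0^\infty(u^2+u'^2)\,d\mu\le c\sum_ma_m^2\varpi(m)<\infty,\qquad
\int_0^{m\pi}v^2\,d\mu\le c(m+2)^2\log^2(m+2).
\]
As $u'(0)=0$, the function $u$ is an eigenfunction of $L$ with eigenvalue $1$. Hence
$g_R(0)\ge\nu_0(\{1\})\ge u(0)^2/\|u\|_2^2>0$. The spectral theorem gives
$\|Lg_R-g_R\|_2\le c/R$.

The Wronskian $W:=w(g_Rv'-g_R'v)$ satisfies $W'=wv(Lg_R-g_R)$ and
$W(m\pi)=(-1)^mg_R(m\pi)/a_m$. Therefore
\[
\big|(-1)^mg_R(m\pi)/a_m-g_R(0)/a_0\big|\le c(m+2)\log(m+2)/R .
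\]
So $|g_R(m\pi)|\ge ca_m$ for $m\le n:=\lfloor R/\log^2R\rfloor$. The spectrum of $g_R$ lies in
$[0,2]$, and Lemma~\ref{lem:peetre} yields
\[
\|g_R\|_q\ge c\Big(\sum_{m\le n}\varpi(m)|g_R(m\pi)|^q\Big)^{1/q}
\ge\frac{c\,(n\varpi(n))^{1/q-1/2}}{\log R}.
\]
The factor $e^{\sqrt{\log n}}$ in $\varpi(n)$ grows faster than every power of $\log R$, which
proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $X_i$ be the above space with $d=d_i$, and let $g_R^i$ be the corresponding functions.

(i) For a small fixed $c$, the function $cR^{-N}\theta(|\lambda_1|-R)\theta(|\lambda_2|-R)$ is a
difference of two elements of $\mathcal F_N$. Use it with $\tt=(R,R)$ and $\yy=\zero$. We get
\[
\sM_Nf\ge cR^{-N}|\langle f,g^1_R\otimes g^2_R\rangle|\quad\text{on }[0,R]^2,
\]
a set of measure at least $cR^{|\dd|}$. So the norm of $\sM_N$ on $L^p$ is at least
$cR^{-N+|\dd|/p}\|g^1_R\|_{p'}\|g_R^2\|_{p'}$. By Lemma~\ref{lem:example} this is unbounded in $R$
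if $N\le|\dd|/2$.

(ii) Assume $s_1\le s:=s_1(p)$. Let $E$ be the Hilbert space of real even functions in the
Sobolev space $W^s(\R)$ with support in $[-2,2]$. For $\phi\in E$ let
$\mathsf n(\phi)\in[0,\infty]$ be the best constant in
\[
\|\phi(\sqrt{L_1})g\|_p\le\mathsf n(\phi)\|g\|_{H^p(X_1)},\qquad g\in L^2(X_1)\cap H^p(X_1).
\]
Testing on $f_0$ gives $\mathsf n(\eta_R)\ge c\|g_R^1\|_p$ for $p<2$. By duality,
$\mathsf n(\eta_R)\ge c\|g_R^1\|_{p'}$ for $p>2$. Since
$\|\eta_R\|_E\le cR^{s-1/2}=cR^{d_1|1/p-1/2|}$, Lemma~\ref{lem:example} shows that $\mathsf n$ is
unbounded on the unit ball of $E$.

The functional $\mathsf n$ is homogeneous and quasi-subadditive. It is lower semicontinuous by
Fatou's lemma, because convergence in $E$ is uniform. By Baire's theorem,
$\mathsf n(\phi)=\infty$ for some $\phi\in E$. Adding a multiple of $\theta$, we may assume
$\phi(0)=1$. Then $\varphi:=\phi\otimes\theta$ has the required properties, as one sees by
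testing on the functions $g\otimes f_0$.
\end{proof}

\subsection{Open problems}
Theorem~\ref{thm:sharp} establishes optimality over the whole class of coordinate spaces. For a
particular pair $L_1,L_2$ less smoothness may suffice in Theorem~\ref{thm:rough}, and we do not
determine the threshold for each pair. The same applies to $N$ when $p>2$. We also do not know
whether condition \eqref{wiener} can be removed from Theorem~\ref{thm:lower}.

\section{Appendix}

Here we prove Proposition~\ref{prop:S} for $0<p\le1$. We may assume that all functions are real.
Put $\delta:=p/2$ and $K:=|\dd|+1$. Fix $\gamma$ so that \eqref{GKP} holds with
$\bg=(\gamma,\gamma)$. We choose $\gamma_0$ large in terms of $p$ and $\dd$, and then $\sigma$ much
larger than $\gamma$ and $\gamma_0$.

\subsection{Weighted estimates on a coordinate space}
Let $\cD_j$, $j\in\Z$, be nested partitions of $Y$ into dyadic cubes \cite{Christ,HK}, with
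generations repeated if necessary, so that
$B(x_I,c2^{-j})\subset I\subset B(x_I,C2^{-j})$ for $I\in\cD_j$. A cube is always considered
together with its generation, and $I\subset I'$ includes the requirement that $I$ is not of an
earlier generation than $I'$. For $I\in\cD_j$ put
$\langle y\rangle_I:=1+2^j\rho(y,x_I)$ and
\[
\sP_Ig:=\Big(\frac1{\mu(I)}\int\langle y\rangle_I^{-\sigma}|P_jg(y)|^2\,d\mu(y)\Big)^{1/2},
\qquad\sD_Ig:=\sup_I|\Delta_jg| .
\]
A \emph{molecule} for $I$ is a function $m$ with $\int m\,d\mu=0$ and, for $\rho(y,y')\le2^{-j}$,
\[
|m(y)|+(2^j\rho(y,y'))^{-\alpha}|m(y)-m(y')|\le\mu(I)^{-1}\langle y\rangle_I^{-\sigma}.
\]
As in Wilson's intrinsic square function \cite{Wi}, let $\omega_I(w)$ be the supremum of
$|\int wm\,d\mu|$ over all molecules for $I$. Then
\begin{equation}\label{bessel}
\sum_I\mu(I)\omega_I(w)^2\le c\|w\|_2^2 .
\end{equation}
Indeed, molecules for $I\in\cD_j$ and $I'\in\cD_l$, $l\ge j$, satisfy
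$|\langle m_I,m_{I'}\rangle|\le c2^{-\alpha(l-j)}\mu(I)^{-1}\langle x_{I'}\rangle_I^{-\sigma/2}$.
By Schur's test, the block $(j,l)$ of the Gram matrix of the functions $\mu(I)^{1/2}m_I$ has norm
at most $c2^{-\alpha|j-l|}$. So this matrix is bounded.

We call $h:Y\to(0,\infty]$ a \emph{gauge} if $h\not\equiv\infty$ and
$\cM(h^\delta)\le c_*h^\delta$ everywhere. The constants below depend on $c_*$ but not otherwise
on $h$. We write $H_I:=\inf_Ih$.

\begin{lemma}\label{lem:weighted}
Let $h$ be a gauge, $1\le b<2$, and $j_0\in\Z$. Let $\chi\equiv1$, or
$\chi=\langle\cdot\rangle_{I_*}^{-K}$ for some $I_*\in\cD_{j_0}$. Put $w:=\chi h^{-b}$ and
$W_I:=\chi(x_I)H_I^{-b}$. Then the following hold, with sums over all cubes of generations
$j\ge j_0$ and with constants independent of $j_0$ and $I_*$.

$(a)$ $\displaystyle\sum_I\mu(I)H_I^2\,\omega_I(w)^2/W_I\le c\int\chi h^{2-b}\,d\mu$.

$(b)$ If this integral is finite, $g\in L^2$, and $\sup_j|P_jg|\le Ch$ for some $C$, then
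\[
\sum_I\mu(I)W_I(\sD_Ig)^2\le c\int g^2w\,d\mu+c\sum_I\mu(I)(\sP_Ig)^2\,\omega_I(w)^2/W_I ,
\]
where $c$ does not depend on $C$.
\end{lemma}

\begin{proof}
Put $\eps:=\delta/b$ and $\kappa:=K+d/\eps$. The gauge property and \eqref{doubling} give, for
$I\in\cD_j$ with $j\ge j_0$ and for $\sigma'>K\eps+d$,
\begin{equation}\label{w}
w(y)\le c\langle y\rangle_I^{\kappa}W_I,\qquad
\int D_{2^{-j},\sigma'}(x_I,y)\,w(y)^{-\eps}\,d\mu(y)\le cW_I^{-\eps}.
\end{equation}

(a) Let $I_0\in\cD_l$, $l\ge j_0$, and $B:=B(x_{I_0},2C2^{-l})$. By \eqref{w},
$\|w1_B\|_2^2\le c\mu(I_0)W_{I_0}^2$. For $I\subset I_0$ of generation $j$, the decay of the
molecules and \eqref{w} give $\omega_I(w1_{B^c})\le c2^{l-j}W_{I_0}$. Using \eqref{bessel} for
$w1_B$, we get
\begin{equation}\label{local}
\sum_{I\subset I_0}\mu(I)\omega_I(w)^2\le c\mu(I_0)W_{I_0}^2 .
\end{equation}
Now fix $n\in\Z$ and consider the cubes with $2^n<H_I\le2^{n+1}$. The maximal ones are disjoint
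subsets of $\{h>2^n\}$. If $I$ is one of these cubes and lies in the maximal cube $I_0$, then
$W_I\sim W_{I_0}$. By \eqref{local} these cubes contribute at most
$c2^{n(2-b)}\int_{\{h>2^n\}}\chi\,d\mu$ to the sum in (a). Sum over $n$.

(b) Let $v\in L^2$ have spectrum in $[0,2^{j+1}]$, $j\ge j_0$. Apply Lemma~\ref{lem:peetre} with
$r/(2-r)=\eps$, then H\"older's inequality and \eqref{w}. This gives
$W_Iv^*_j(x_I)^2\le c\int D_{2^{-j},\gamma_0r-d}(x_I,\cdot)\,v^2w\,d\mu$. Hence
\begin{equation}\label{sample}
\sum_{I\in\cD_j}\mu(I)W_I\,v^*_j(x_I)^2\le c\int v^2w\,d\mu .
\end{equation}

Fix $j$ and put
\[
A:=\zeta(2^{-j}\sqrt L),\qquad u:=(P_j+P_{j-1})g,\qquad v:=Au,\qquad v_I:=P_{j+1}(1_Iv).
\]
Then $v=\sum_{I\in\cD_j}v_I$, and $\Delta_jg=Av$ by \eqref{psi}. In particular
$\sD_Ig\le cv^*_j(x_I)$. Furthermore,
\[
(P_jg)^2-(P_{j-1}g)^2=u\,Av=v^2+\sum_{I\in\cD_j}m_I,\qquad m_I:=u\,Av_I-v_I\,Au .
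\]
Since $A$ is self-adjoint, $\int m_I\,d\mu=0$.

We have $u=(P_{j+1}+P_{j-1})P_jg$. So by (F1) and the Cauchy--Schwarz inequality, $u$, $Au$ and
their H\"older quotients at scale $2^{-j}$ are bounded by
$c\langle\cdot\rangle_I^{\sigma}\sP_Ig$. By (F1) again, $v_I$, $Av_I$ and their H\"older quotients
are bounded by $c\langle\cdot\rangle_I^{-2\sigma}v^*_j(x_I)$. Thus $m_I$ is
$c\mu(I)\,\sP_Ig\,v_j^*(x_I)$ times a molecule for $I$.

Both $\sP_Ig$ and $v^*_j(x_I)$ are at most $c(P_jg)^*_j(x_I)$, and $P_jg\in L^2(w)$ by hypothesis.
So \eqref{sample}, applied to $P_jg$, shows that $\sum_{I\in\cD_j}\int|m_I|w\,d\mu<\infty$ and that
\[
\Sigma_n:=\sum_{j=j_0}^n\sum_{I\in\cD_j}\mu(I)W_I\,v_j^*(x_I)^2<\infty .
\]
Here $v$ depends on $j$ as above. Integrate the identity against $w$ and sum over
$j_0\le j\le n$. By \eqref{sample} and the Cauchy--Schwarz inequality,
\[
\Sigma_n\le c\int(P_ng)^2w\,d\mu
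+c\,\Sigma_n^{1/2}\Big(\sum_I\mu(I)(\sP_Ig)^2\omega_I(w)^2/W_I\Big)^{1/2}.
\]
Absorb $\Sigma_n^{1/2}$ and let $n\to\infty$, using dominated convergence.
\end{proof}

\begin{corollary}\label{cor:carleson}
Let $h$ be a gauge, and let $g\in L^2$ satisfy $\sP_Ig\le H_I$ for all cubes $I$. Then for every
$G\in L^2(Y)$
\[
\sum_I\mu(I)\big(\sD_Ig/H_I\big)^2\big(\avg_I|G|\big)^2\le c\|G\|_2^2 .
\]
\end{corollary}

\begin{proof}
On $I\in\cD_j$ we have $|P_jg|\le c\sP_Ig\le ch$. Hence also $|g|\le ch$ a.e. Apply both parts of
Lemma~\ref{lem:weighted} with $b=2-\delta$ and $\chi=\langle\cdot\rangle_{I_*}^{-K}$. We obtain
\[
H_{I_*}^\delta\sum_{I\subset I_*}\mu(I)(\sD_Ig/H_I)^2\le c\int\chi h^\delta\,d\mu
\le c\mu(I_*)H_{I_*}^\delta .
\]
As $I_*$ is arbitrary, the dyadic Carleson embedding theorem applies.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:S}}
Let $0\ne f\in L^2\cap H^p$ and $F:=M^{**}_{(\gamma,\gamma)}(f;\Psi_0)$. Let $T$ be the sum of the
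Hardy--Littlewood maximal operators in $x_1$ and in $x_2$, and let $\|T\|$ be its norm on
$L^2(X)$. Following Rubio de Francia, define $h$ by
\[
h^\delta:=\sum_{n\ge0}(2\|T\|)^{-n}\,T^n(F^\delta).
\]
Then $F\le h$, $\|h\|_p\le c\|f\|_{H^p}$ and $T(h^\delta)\le ch^\delta$. So almost all sections of
$h$ are gauges, uniformly. Put $b:=2-p$ and $w:=h^{-b}$. By H\"older's inequality it suffices to
show that
\begin{equation}\label{goal}
\int_X(Sf)^2w\,d\mu\le c\|h\|_p^p .
\end{equation}

Below, $I$ is a cube of $X_1$ of generation $j$, and $J$ is a cube of $X_2$ of generation $k$. Put
$H_{IJ}:=\inf_{I\times J}h$ and
\[
w_J(x_1):=\avg_Jw(x_1,\cdot),\qquad h_J:=w_J^{-1/b},\qquad
h^I(x_2):=\big(\avg_Ih(\cdot,x_2)^\delta\big)^{1/\delta}.
\]
By Jensen's inequality and the gauge property,
\[
h_J(x_1)\sim\big(\avg_Jh(x_1,\cdot)^\delta\big)^{1/\delta}\sim\inf_Jh(x_1,\cdot),\qquad
h^I(x_2)\sim\inf_Ih(\cdot,x_2).
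\]
Hence $h_J$ and $h^I$ are gauges, uniformly, and $\inf_Ih_J\sim\inf_Jh^I\sim H_{IJ}$.

Fix $J$ and $x_2\in J$. The function $g:=\Delta^2_kf(\cdot,x_2)$ satisfies
$\sup_j|P_jg|\le ch_J$, and $h_J\in L^p$. Apply Lemma~\ref{lem:weighted}(b) to $g$ with the gauge
$h_J$ and $\chi\equiv1$, and let $j_0\to-\infty$. Then integrate over $x_2\in J$ and sum over $J$.
Since $w\le H_{IJ}^{-b}$ on $I\times J$, the left side of \eqref{goal} is at most
$c(\Sigma'+\Sigma'')$, where
\begin{align*}
\Sigma'&:=\int_{X_1}\sum_J\mu_2(J)\,w_J(x_1)\big(\sD_Jf(x_1,\cdot)\big)^2\,d\mu_1(x_1),\\
\Sigma''&:=\sum_I\int_{X_1}\langle y\rangle_I^{-\sigma}\sum_J\mu_2(J)H_{IJ}^b\,\omega_I(w_J)^2
\big(\sD_JP^1_jf(y,\cdot)\big)^2\,d\mu_1(y).
\end{align*}

The definition of $F$ gives $\sP_J(P^1_jf(x_1,\cdot))\le c\inf_Jh(x_1,\cdot)$. Letting $j\to\infty$
along a subsequence, we get the same bound for $\sP_Jf(x_1,\cdot)$ for almost every $x_1$. Also
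\[
w_J(x_1)\le\big(\inf_Jh(x_1,\cdot)\big)^{-2}\big(\avg_Jh(x_1,\cdot)^{p/2}\big)^2 .
\]
Corollary~\ref{cor:carleson} with the gauge $h(x_1,\cdot)$ therefore yields
$\Sigma'\le c\|h\|_p^p$.

To estimate $\Sigma''$, put $G_I(x_2):=h^I(x_2)^{1+b/2}\,\omega_I(w(\cdot,x_2))$. By the
sublinearity of $\omega_I$,
\[
H_{IJ}^{b}\,\omega_I(w_J)^2\le cH_{IJ}^{-2}(\avg_JG_I)^2 .
\]
The definition of $F$ gives $\sP_J(P^1_jf(y,\cdot))\le c\langle y\rangle_I^\gamma H_{IJ}$ for all
$J$. So by Corollary~\ref{cor:carleson} with the gauge $h^I$, the inner sum in $\Sigma''$ is at
most $c\langle y\rangle_I^{2\gamma}\|G_I\|_2^2$. Consequently,
\[
\Sigma''\le c\int_{X_2}\sum_I\mu_1(I)\,h^I(x_2)^{2+b}\,\omega_I(w(\cdot,x_2))^2\,d\mu_2(x_2)
\le c\|h\|_p^p .
\]
The last step is Lemma~\ref{lem:weighted}(a) for the gauge $h(\cdot,x_2)$, with $\chi\equiv1$ and
$j_0\to-\infty$. This proves \eqref{goal} and the proposition. \qed

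\begin{thebibliography}{99}

\bibitem{Br} J. Brossard, Comparaison des ``normes'' $L_p$ du processus croissant et de la
variable maximale pour les martingales r\'eguli\`eres \`a deux indices, Ann. Probab. 8 (1980),
1183--1188.

\bibitem{CGT} J. Cheeger, M. Gromov, M. Taylor, Finite propagation speed, kernel estimates for
functions of the Laplace operator, and the geometry of complete Riemannian manifolds,
J. Differential Geom. 17 (1982), 15--53.

\bibitem{CLWY} P. Chen, X. Lin, L. Wu, L. Yan, On maximal functions generated by
H\"ormander-type spectral multipliers, arXiv:2410.01164.

\bibitem{Christ} M. Christ, A $T(b)$ theorem with remarks on analytic capacity and the Cauchy
integral, Colloq. Math. 60/61 (1990), 601--628.

\bibitem{CKP} T. Coulhon, G. Kerkyacharian, P. Petrushev, Heat kernel generated frames in the
setting of Dirichlet spaces, J. Fourier Anal. Appl. 18 (2012), 995--1066.

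\bibitem{DT} H. Dappa, W. Trebels, On maximal functions generated by Fourier multipliers,
Ark. Mat. 23 (1985), 241--259.

\bibitem{DKKP} S. Dekel, G. Kerkyacharian, G. Kyriazis, P. Petrushev, Hardy spaces associated
with non-negative self-adjoint operators, Studia Math. 239 (2017), 17--54.

\bibitem{DK} L. Deleaval, C. Kriegler, Maximal H\"ormander functional calculus on $L^p$ spaces
and UMD lattices, arXiv:2203.03263.

\bibitem{DHL} X. T. Duong, G. Hu, J. Li, Equivalence of Littlewood--Paley square function and
area function characterizations of weighted product Hardy spaces associated to operators,
J. Math. Soc. Japan 71 (2019), 91--115.

\bibitem{DOS} X. T. Duong, E. M. Ouhabaz, A. Sikora, Plancherel-type estimates and sharp
spectral multipliers, J. Funct. Anal. 196 (2002), 443--485.

\bibitem{FS} C. Fefferman, E. M. Stein, $H^p$ spaces of several variables, Acta Math. 129
(1972), 137--193.

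\bibitem{GKP} A. G. Georgiadis, G. Kyriazis, P. Petrushev, Spaces of distributions on product
metric spaces associated with operators, arXiv:2312.16718.

\bibitem{GLY} L. Grafakos, L. Liu, D. Yang, Vector-valued singular integrals and maximal
functions on spaces of homogeneous type, Math. Scand. 104 (2009), 296--310.

\bibitem{GS} R. F. Gundy, E. M. Stein, $H^p$ theory for the poly-disc, Proc. Nat. Acad. Sci.
U.S.A. 76 (1979), 1026--1029.

\bibitem{HK} T. Hyt\"onen, A. Kairema, Systems of dyadic cubes in a doubling metric space,
Colloq. Math. 126 (2012), 1--33.

\bibitem{LLWW} J. Li, C.-W. Liang, B. D. Wick, L. Wu, Fefferman--Stein distribution
inequalities on products of spaces of homogeneous type, arXiv:2612.33986.

\bibitem{MM} G. Mauceri, S. Meda, Vector-valued multipliers on stratified groups, Rev. Mat.
Iberoamericana 6 (1990), 141--154.

\bibitem{Me} K. G. Merryfield, On the area integral, Carleson measures and $H^p$ in the
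polydisc, Indiana Univ. Math. J. 34 (1985), 663--685.

\bibitem{Res} Resolvent maximal operators and Hardy spaces on Euclidean spaces, preprint,
arXiv:2612.24238.

\bibitem{Rey} G. Rey, Merryfield's inequality for multiparameter martingales, arXiv:2506.02974.

\bibitem{Ru} W. Rudin, Fourier analysis on groups, Interscience, New York, 1962.

\bibitem{SY} L. Song, L. Yan, Maximal function characterizations for Hardy spaces associated to
nonnegative self-adjoint operators on spaces of homogeneous type, J. Evol. Equ. 18 (2018),
221--243.

\bibitem{STW} E. M. Stein, M. H. Taibleson, G. Weiss, Weak type estimates for maximal operators
on certain $H^p$ classes, Rend. Circ. Mat. Palermo (2), Suppl. 1 (1981), 81--97.

\bibitem{ST} J.-O. Str\"omberg, A. Torchinsky, Weighted Hardy spaces, Lecture Notes in Math.
1381, Springer, 1989.

\bibitem{Sturm} K.-T. Sturm, Analysis on local Dirichlet spaces III. The parabolic Harnack
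inequality, J. Math. Pures Appl. 75 (1996), 273--297.

\bibitem{U} A. Uchiyama, On the radial maximal function of distributions, Pacific J. Math. 121
(1986), 467--483.

\bibitem{UW} A. Uchiyama, J. M. Wilson, Approximate identities and $H^1(\mathbf R)$, Proc. Amer.
Math. Soc. 88 (1983), 53--58.

\bibitem{Wi} M. Wilson, The intrinsic square function, Rev. Mat. Iberoam. 23 (2007), 771--791.

\bibitem{Wr} B. Wr\'obel, On the consequences of a Mihlin--H\"ormander functional calculus:
maximal and square function estimates, arXiv:1507.08114.

\end{thebibliography}

\end{document}
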